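\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\Ia}{I^{\mathfrak{a}}}
\newcommand{\bt}{\mathbf{t}}
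\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}

\title{Integral bases and Galois descents for motivic multiple zeta values relative to $\mu_N$, for $N$ a power of $2$ or $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N>2$ be a power of $p\in\{2,3\}$. We show that an explicit family of motivic multiple zeta values relative to $\mu_N$, multiplied by the divided powers of $2\pi i/N$, is a basis over $\Z_{(p)}$ of the module spanned by all of them. This module contains every motivic iterated integral over $\Z[\mu_N,1/p]$. We then carry out the Galois descent to every subfield of $\Q(\mu_N)$, with any Galois stable ramification, for every step of the motivic level filtration. The correction terms are $p$-integral in all depths, except for a controlled power of $2$ when $p=2$ and the field is real, and this exception does occur. This extends a theorem of Glanois, where $N\le 8$ and integrality holds modulo lower depth, and refines the rational basis of Hirose.
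\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

This paper studies the integral structure of the motivic fundamental groupoid of $\mathbb{P}^1\setminus\{0,\mu_N,\infty\}$, and its Galois descents, when $N$ is a power of $2$ or $3$. Throughout, $p\in\{2,3\}$ and
\[
q=\begin{cases}4&\text{if }p=2,\\ 3&\text{if }p=3,\end{cases}\qquad
N\ \text{is a power of $p$ divisible by $q$},\qquad m=\frac Nq=\frac{\varphi(N)}2 .
\]
We put $\xi=e^{2\pi i/N}$, $k_N=\Q(\xi)$ and $R=\Z_{(p)}$.

The multiple zeta values relative to $\mu_N$ are the sums
\[
\zeta\binom{k_1,\dots,k_d}{\epsilon_1,\dots,\epsilon_d}=\sum_{0<n_1<\dots<n_d}\frac{\epsilon_1^{n_1}\cdots\epsilon_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}},\qquad \epsilon_r\in\mu_N,\quad (k_d,\epsilon_d)\ne(1,1),
\]
of weight $\sum k_r$ and depth $d$. Their motivic versions (MMZV) lie in the algebra $\cH$ of effective motivic periods of mixed Tate motives over $\Z[\mu_N,1/p]$. The period map turns each linear relation in $\cH$ into one between numbers. We write $\cH_R$ for the $R$-module spanned by the MMZV relative to $\mu_N$.

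Deligne \cite{De2} found bases over $\Q$ for $N=2,3,4,8$ and for the unramified category at $N=6$. In these five cases Glanois \cite[Theorem 4.3]{Gl} described Galois descents to smaller categories. Each descent has a filtration by the \emph{motivic level}, and she obtained a basis of each of its steps by adding correction terms to basis elements. She showed that the corrections of maximal depth are $p$-integral; those of lower depth are only shown to be rational. Hirose \cite{Hi1} then gave a basis of $\cH$ over $\Q$ for all powers of $2$ and $3$. Integrality in all depths has been obtained from the confluence relations, for $N=2$ by Hirose and Sato \cite{HS} and for $N=1$ by Hirose \cite{Hi2}.

\paragraph{Outline of the results.}
Let $\eta_j=\xi^{-1-qj}$ for $0\le j<m$, and $X=\{\eta_j\}=\xi^{-1}\mu_m$. The set of primitive $N^{\text{th}}$ roots of unity is $X\sqcup X^{-1}$. With $\bt=(2\pi i)^{\mathfrak m}/N$, consider the family
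\begin{equation}\label{eq:B}
\cB=\Big\{\frac{\bt^s}{s!}\,\Imot\big(0;\eta_{j_1},0^{k_1-1},\dots,\eta_{j_d},0^{k_d-1};1\big)\ :\ s,d\ge0,\ k_r\ge1,\ 0\le j_r<m\Big\}.
\end{equation}
Up to sign, the iterated integrals here are the MMZV with $\epsilon_1,\dots,\epsilon_{d-1}\in\mu_m$ and $\epsilon_d\in\xi\mu_m$. The element displayed has weight $s+\sum k_r$ and depth $d$. Let $\cA=\cH/\bt\cH$ and let $\cA_R$ be the image of $\cH_R$ in $\cA$. Let $\cF^D_e\cH$ be the $\Q[\bt]$-span of the MMZV of depth at most $e$.

\begin{theo}\label{th:A}
\begin{itemize}
\item[(i)] $\cB$ is a basis of $\cH$ over $\Q$ and a basis of $\cH_R$ over $R$.
\item[(ii)] $\cH_R$ contains every motivic iterated integral, along any path, on any punctured line over $k_N$ with good reduction outside $p$ (see \S\ref{sec:2}).
\item[(iii)] The elements of $\cB$ of depth at most $e$ form a basis of $\cF^D_e\cH$.
\item[(iv)] As a graded Hopf algebra over $R$, $\cA_R$ is isomorphic to the shuffle algebra on $m$ letters in each positive weight, with the deconcatenation coproduct.
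\end{itemize}
\end{theo}

The statements over $\Q$ are due to Hirose, and to Deligne for $N\le8$. What is added here is everything over $R$.

A \emph{descent} is a pair $\fd=(K,\Gamma)$, where $K$ is any subfield of $k_N$ and $\Gamma\subset\mathcal O_K[1/p]^\times\otimes\Q$ is any subspace stable under $\Gal(K/\Q)$. It defines a category $\MT_\fd$ of mixed Tate motives over $K$. For instance, the units give $\MT(\mathcal O_K)$, and the whole space gives $\MT(\mathcal O_K[1/p])$. If $K$ has signature $(r_1,r_2)$, put
\begin{equation}\label{eq:bk}
b_1=\dim\Gamma,\qquad b_k=r_1+r_2\ \ (k\ge3\text{ odd}),\qquad b_k=r_2\ \ (k\text{ even}).
\end{equation}
The \emph{level} of the element \eqref{eq:B} is the number of indices $r$ with $j_r\ge b_{k_r}$. The motivic level filtration $\cF_i\cH$ is defined in \S\ref{sec:level}; its step $\cF_0\cH$ is the algebra of effective periods of $\MT_\fd$. Put $\cH^{\ge i}=\cH/\cF_{i-1}\cH$, and
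\[
\kappa=2\quad\text{if $p=2$ and $K$ is real},\qquad\kappa=1\quad\text{otherwise}.
\]
We write $\cB_{n,\le e,\ge i}$ for the elements of weight $n$, depth $\le e$ and level $\ge i$, and similarly for other conditions. We write $d(x)$ for the depth of $x\in\cB$.

\begin{theo}\label{th:B}
For every descent $\fd$ and all $n,e,i\ge0$:
\begin{itemize}
\item[(i)] $\cB_{n,\le e,\ge i}$ is a basis of $\cF^D_e\cH_n^{\ge i}$. In $\mathrm{gr}^D_e\cH_n^{\ge i}$, every MMZV of weight $n$ and depth $e$ is an $R$-linear combination of $\cB_{n,e,\ge i}$.
\item[(ii)] For $x\in\cB_{n,\cdot,<i}$ there is a unique combination $cl_i(x)=\sum_y c_{x,y}\,y$ of elements $y\in\cB_{n,\cdot,\ge i}$ with $x+cl_i(x)\in\cF_{i-1}\cH$. Only those $y$ occur that have $d(y)\le d(x)$ and the same power of $\bt$ as $x$, and
\[
\kappa^{\,d(x)-d(y)}\,c_{x,y}\in R .
\]
\item[(iii)] The elements $x+cl_{i+1}(x)$, for $x\in\cB_{n,\cdot,\le i}$, form a basis of $\cF_i\cH_n$. Those with $x$ of level $i$ give a basis of $\mathrm{gr}_i\cH_n$.
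\item[(iv)] If $\kappa=1$, the first of these bases is an $R$-basis of $\cF_i\cH_n\cap\cH_R$, and the span of $\cB_{n,\cdot,\ge i+1}$ over $R$ is a complement to it in the weight $n$ part of $\cH_R$.
\end{itemize}
\end{theo}

With $i=0$ we obtain explicitly indexed bases for the periods of $\MT(\mathcal O_K)$ and $\MT(\mathcal O_K[1/p])$, for every abelian field $K$ whose conductor is a power of $2$ or $3$. For the descents from $N$ to $N/p$, and to $N/4$ when $p=2$, the corrections have a closed form (Proposition \ref{pr:closed}).

\medskip
\noindent\textsc{Remarks:}
\begin{itemize}
\item[$\cdot$] The statements are sharp in three respects, checked in the appendix. Every prime other than $p$ occurs in a denominator, so $R$ cannot be made smaller. The factor $\kappa$ cannot be dropped, for any $N=2^a\ge8$. For powers of a prime $p\ge5$ the MMZV do not span $\cH$, so no other prime power $N>2$ can be included.
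\item[$\cdot$] One would like such a theorem for every $N$ at which the MMZV span all the periods. We prove nothing when $N$ has several prime factors. The special bases of \cite{Gl} for $N=2$ and $N=6$ are not treated either, although their categories are among our descents.
\item[$\cdot$] The coaction does not determine the coefficients of primitive elements, which is why it gives no control on lower depth. We get this control from the $p$-adic realisation: the absolute Galois group acts transitively on a torsor of pro-$p$ paths. The use of $p$-covers of the line to study this action goes back to Anderson and Ihara \cite{AI}; see also Sharifi \cite{Sh} for its relation with freeness. The reduction of the depth graded coaction modulo $p$ is the method of \cite{De2,Gl,Hi1}, and Lemma \ref{le:val} is a version of the treatment of weight one in \cite{Hi1}.
\end{itemize}

\paragraph{\textsc{Contents.}}
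Section \ref{sec:2} collects the results that we quote. Section \ref{sec:3} constructs the integral structure and proves parts (i) and (ii) of Theorem \ref{th:A}. Section \ref{sec:4} treats the descents and completes the proofs. The appendix contains the examples showing sharpness.

\section{\textsc{Motivic multiple zeta values at roots of unity}}\label{sec:2}

\paragraph{Mixed Tate motives.}
Let $\MT_N$ be the category of mixed Tate motives over $\Z[\mu_N,1/p]$ \cite[\S\S1--2]{DG}. Its canonical fiber functor is $\omega=\bigoplus_k\omega_k$, where $\omega_k(M)=\mathrm{Hom}(\Q(k),\mathrm{gr}^W_{-2k}M)$. The group $\mathrm{Ext}^1(\Q(0),\Q(k))$ has dimension $m$ for each $k\ge1$, and $\mathrm{Ext}^2$ vanishes. So the graded Lie algebra $\fu$ of the unipotent part of the Tannaka group is free, with $m$ generators in each positive degree. Let $\U$ be its enveloping algebra. By base change, $\Gal(k_N/\Q)$ acts on $\fu$ and on $\U$.

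Each $M$ has a Betti realisation $M_B$. The space $M_B\otimes\Q_p$ carries an action of $\Gal(\overline\Q/k_N)$, which is functorial in $M$.

\paragraph{Motivic periods and dimensions.}
Call $M$ \emph{effective} if $\omega_k(M)=0$ for $k<0$. For $\gamma\in M_B$ and $w\in\omega_n(M)^\vee$, the motivic period $[M,\gamma,w]$ is the function $u\mapsto\langle w,u\gamma\rangle$ on $\mathrm{Isom}^\otimes(\omega_B,\omega)$. These functions, for $M$ effective, span $\cH_n$. The quotient $\cA=\cH/\bt\cH$ is the graded dual of $\U$, and $\cH\simeq\cA\otimes\Q[\bt]$ non-canonically \cite[\S2]{Gl}. Hence
\[
\dim\cH_n=(m+1)^n .
\]
We say that $\gamma$ \emph{generates} $M$ if it lies in the Betti realisation of no proper subobject.

\begin{lemm}\label{le:gen}
If $M$ is effective and generated by $\gamma$, then $w\mapsto[M,\gamma,w]$ is injective. In particular $\dim\omega_n(M)\le(m+1)^n$.
\end{lemm}
\begin{proof}
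The vectors $u\gamma$ span a subrepresentation of $\omega(M)$. It corresponds to a subobject containing $\gamma$, so it is all of $\omega(M)$.
\end{proof}

\paragraph{Fundamental groupoid.}
Let $Y=\mathbb{P}^1\setminus(\Sigma\cup\{\infty\})$, with $\Sigma\subset k_N$ finite. Let $a,b$ be base points over $k_N$, at finite distance and possibly tangential. We say that $(Y,a,b)$ has \emph{good reduction outside $p$} if the tangent vectors, and the nonzero differences between points of $\Sigma\cup\{a,b\}$, are units of $\Z[\mu_N,1/p]$. In this case \cite[\S\S3--4]{DG} provides, for each $n$, an effective object $M^{(n)}(Y;a,b)$ of $\MT_N$ with the following realisations. Paths are composed from left to right.
\begin{itemize}
\item[$\cdot$] The Betti realisation is $L\otimes\Q$, where $L=R[\pi_1(Y(\mathbb C);a,b)]/I^{n+1}$ and $I$ is the augmentation ideal of the fundamental group at $a$. The weight filtration is given by the powers of $I$.
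\item[$\cdot$] The realisation $\omega$ is the free algebra $\Q\langle e_x:x\in\Sigma\rangle$, truncated in degree $n$. The comparison of weight graded pieces sends $I^kL/I^{k+1}L$ onto $(2\pi i)^k$ times the $R$-span of the words of length $k$.
\item[$\cdot$] The Galois action is induced by the action on the torsor of pro-$p$ paths from $a$ to $b$. In particular it preserves $L\otimes\Z_p$.
\end{itemize}
The quotients $I^kL/I^{k+1}L$ are torsion free, so $L\cap W_{-2k}=I^kL$.

For a path $\gamma$ and a word $w$ in $\Sigma$, viewed as a linear form, the \emph{motivic iterated integral} is $\Imot_\gamma(w)=[M^{(n)},\gamma,w]$, for $n$ large. Its period is the integral along $\gamma$ of the forms $dt/(t-x)$ read off from $w$. We write $\Ia$ for images in $\cA$; these do not depend on the path.

For $\Sigma=\{0\}\cup\mu_N$ and the straight path from $0$ to $1$ we write $\Imot(0;w;1)$. The MMZV are, up to sign, those for which $w$ neither begins with $0$ nor ends with $1$. Shuffle regularisation writes every $\Imot(0;w;1)$ as a $\Z$-linear combination of MMZV of the same depth, in the same nonzero letters. By the shuffle product, $\cH_R$ is a ring.

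\paragraph{Coaction.}
The coaction $\Delta:\cH\to\cA\otimes\cH$ is given by the formula of Goncharov \cite{Go2}, extended by Brown \cite{Br}:
\begin{equation}\label{eq:cop}
\Delta\Imot(a_0;a_1,\dots,a_n;a_{n+1})=\sum_{0=i_0<\dots<i_{l+1}=n+1}\ \prod_{r=0}^{l}\Ia(a_{i_r};a_{i_r+1},\dots;a_{i_{r+1}})\otimes\Imot(a_0;a_{i_1},\dots,a_{i_l};a_{n+1}).
\end{equation}
We also use its dual form \cite[\S5]{DG}. For $\sigma\in\fu$, the series $\phi_\sigma=\sum_w\langle\sigma,\Ia(0;w;1)\rangle\,w$ is a Lie polynomial in $e_0$ and the $e_x$, $x\in\mu_N$, with no term in $e_0$ alone. The action of $\sigma$ on paths from $0$ to $1$ is
\begin{equation}\label{eq:act}
\sigma\cdot W=D_\sigma(W)+W\phi_\sigma,\qquad D_\sigma(e_0)=0,\qquad D_\sigma(e_x)=[x_*\phi_\sigma,e_x].
\end{equation}
Here $D_\sigma$ is a derivation, and $x_*$ is the substitution $e_z\mapsto e_{xz}$. The depth of a word is its degree in the $e_x$, $x\ne0$. So $\sigma$ raises the depth by at least one. Finally, $\delta\in\Gal(k_N/\Q)$ acts on $\cA$ by applying $\delta$ to the arguments of $\Ia$.

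\paragraph{Depth 1.}
The \emph{symbol} of $\sigma\in\fu_k$ is the function $f(x)=\langle\sigma,\Ia(0;x,0^{k-1};1)\rangle$ on $\mu_N$. The depth one part of $\phi_\sigma$ is $\sum_xf(x)e_{x,k}$, where
\[
e_{x,k}=(-\mathrm{ad}\,e_0)^{k-1}e_x=\sum_r(-1)^r\binom{k-1}{r}e_0^re_xe_0^{k-1-r}.
\]
By \cite[Th\'eor\`eme 6.8]{DG}, symbols identify $\fu_k^{ab}$ with the space of functions satisfying
\begin{equation}\label{eq:dist}
f(x^{-1})=(-1)^{k-1}f(x),\qquad f(x)=p^{h(k-1)}\sum_{z^{p^h}=x}f(z)\quad\big(x\in\mu_{N/p^h},\ (x,k)\ne(1,1)\big),
\end{equation}
with $f(1)=0$ if $k=1$. Such a function is determined by its restriction to $X$. Since $|X|=m$, this restriction is arbitrary.

Let $V_k\simeq R^X$ be the module of symbols that are $R$-valued on $X$. It follows from \eqref{eq:dist} that they are $R$-valued on $\mu_N$, and that
\begin{equation}\label{eq:small}
f(\mu_m)\subset pR\qquad\text{for } f\in V_k,\ k\ge2 .
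\end{equation}

\section{\textsc{The integral structure}}\label{sec:3}

Let $Y_N=\mathbb{P}^1\setminus(\{0,\infty\}\cup X)$. As base points take the tangent vector $\xi^{-1}$ at $0$, and the point $1$. Let $\gamma$ be the path that turns this tangent vector through the angle $2\pi/N$ and then runs straight to $1$. Let $\cT_N$ be the torsor of pro-$p$ paths between these base points.

\subsection{\textsc{Galois action on pro-$p$ paths}}

\begin{prop}\label{pr:trans}
The group $\Gal(\overline\Q/k_N)$ acts transitively on $\cT_N$.
\end{prop}
\begin{proof}
Multiply the coordinate by $\xi$. The curve becomes $\mathbb{G}_m\setminus\mu_m$, and the base points become the tangent vector $1$ at $0$ and the point $\xi$.

\emph{The case $N=q$.} The curve is $\mathbb{P}^1\setminus\{0,1,\infty\}$. Its pro-$p$ fundamental group $\Pi$ is free on the loops $x_0,x_1$, and $\cT_q=\Pi\gamma$. Let $J$ be the augmentation ideal of $\F_p[[\Pi]]$.

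Let $g\in\Gal(\overline\Q/k_q)$, with cyclotomic character $\chi\in1+q\Z_p$. By \cite{Ih}, $g(x_0)=x_0^\chi$, and $g(x_1)$ is the conjugate of $x_1^\chi$ by an element of the closed commutator subgroup. This subgroup lies in $1+J^2$. Moreover $x_i^\chi\equiv x_i\bmod J^q$, and $q\ge3$. Hence $g(x_i)\equiv x_i\bmod J^3$, and so $g(W)\equiv W\bmod J^{k+2}$ for $W\in J^k$. Writing $g(\gamma)=h_g\gamma$ with $h_g\in\Pi$, we get
\begin{equation}\label{eq:g}
(g-1)(W\gamma)\equiv W(h_g-1)\gamma\pmod{J^{k+2}\gamma}\qquad(W\in J^k).
\end{equation}

The class of $h_g-1$ in $J/J^2\simeq\F_p^2$ records the action of $g$ on the end points of the lifts of $\gamma$ to the covers defined by $t^{1/p}$ and $(1-t)^{1/p}$. Its coordinates are therefore the Kummer characters of $\xi$ and $1-\xi$. These two numbers are independent in $k_q^\times/(k_q^\times)^p$. Indeed $1-\xi$ has valuation $1$ above $p$, while $\xi$ is a unit and is not a $p^{\text{th}}$ power. So the $h_g-1$ span $J/J^2$.

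Let $S$ be the $\F_p$-span of the orbit of $\gamma$. By \eqref{eq:g} and induction on $k$, the map $S\cap J^k\gamma\to J^k\gamma/J^{k+1}\gamma$ is onto for all $k$. Let $\Pi'$ be an open normal subgroup of $\Pi$. The augmentation ideal of $\F_p[\Pi/\Pi']$ is nilpotent, so $S$ maps onto the vector space with basis $\Pi'\backslash\cT_q$. The orbit must then map onto the set $\Pi'\backslash\cT_q$. As the orbit is compact, it is all of $\cT_q$.

\emph{The general case.} The map $u\mapsto u^m$ is a Galois cover $\mathbb{G}_m\setminus\mu_m\to\mathbb{P}^1\setminus\{0,1,\infty\}$. It preserves the tangential base point and sends $\xi$ to $\xi^m=e^{2\pi i/q}$. Its group $\mu_m$ is a $p$-group, so the pro-$p$ fundamental group of the cover is the kernel of $\Pi\to\mu_m$. Sending a path to the end point of its lift gives a $\Gal(\overline\Q/k_q)$-equivariant map
\[
\cT_q\longrightarrow\{u:u^m=\xi^m\},
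\]
whose fiber over $\xi$ is $\cT_N$. By the first case, any two elements of this fiber differ by some $g\in\Gal(\overline\Q/k_q)$. Such a $g$ fixes $\xi$, so it lies in $\Gal(\overline\Q/k_N)$.
\end{proof}

\subsection{\textsc{A universal motive}}

Fix $n$. Let $M$ be the motive $M^{(n)}$ of $Y_N$ with the above base points, and let $L\subset M_B$ be its lattice.

\begin{prop}\label{pr:univ}
The path $\gamma$ generates $M$. Let $M'$ be effective, with $\omega_k(M')=0$ for $k>n$, and let $\gamma'\in M'_B$. Then there is a morphism $F:M\to M'$ with $F(\gamma)=\gamma'$. If $\gamma'$ lies in an $R$-lattice $L'$ such that $L'\otimes\Z_p$ is Galois stable, then $F(L)\subset L'$.
\end{prop}
\begin{proof}
By Proposition \ref{pr:trans}, the Galois orbit of $\gamma$ spans $L\otimes\Z_p$ over $\Z_p$. The $p$-adic realisation of a subobject is Galois stable, so $\gamma$ generates $M$.

Let $M''\subset M\oplus M'$ be the subobject generated by $(\gamma,\gamma')$. It projects onto $M$. For $k\le n$, Lemma \ref{le:gen} gives
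\[
\dim\omega_k(M'')\le(m+1)^k=\dim\omega_k(M),
\]
and both spaces vanish for $k>n$. So $M''\to M$ is an isomorphism, and $M''$ is the graph of the required $F$.

Finally $F$ commutes with the Galois action. So $F(L\otimes\Z_p)$ is spanned by the orbit of $\gamma'$, and lies in $L'\otimes\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A} (i) and (ii)]
By Lemma \ref{le:gen}, the $(m+1)^n$ periods $\Imot_\gamma(w)$, for $w$ of length $n$ in $\{0\}\cup X$, are linearly independent. They are therefore a basis of $\cH_n$.

Let $w$ be a word that does not begin with $0$. Composition of paths gives
\[
\Imot_\gamma(0^sw)=\sum_{r=0}^s\frac{\bt^r}{r!}\,\Imot(0;0^{s-r}w;1).
\]
After shuffle regularisation, this is $\frac{\bt^s}{s!}\Imot(0;w;1)$ plus a $\Z$-linear combination of elements of $\cB$ with smaller powers of $\bt$. So $\cB$ is a basis of $\cH$, and it has the same $R$-span as the $\Imot_\gamma(w)$.

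Now let $M'$ be the motive $M^{(n)}$ of any punctured line with good reduction outside $p$, with its lattice $L'$, and let $\gamma'$ be a path. The morphism $F$ of Proposition \ref{pr:univ} sends $L$ into $L'$ and preserves weights. Hence it sends $I^nL$ into $I^nL'$. This says that $\omega_n(F)$ has coefficients in $R$ in the bases of words. For a word $w'$ of length $n$, it follows that
\[
\Imot_{\gamma'}(w')=[M,\gamma,w'\circ\omega_n(F)]
\]
lies in the $R$-span of $\cB$. In particular this span contains $\cH_R$.

It remains to see that $\cB\subset\cH_R$. We have $\Imot(0;\xi;1)-\Imot(0;\xi^{-1};1)=(N/2-1)\,\bt$, and $N/2-1$ is a unit of $R$. Thus $\bt^s/s!$ is a unit times the iterated integral of $s$ copies of the form $\frac{dt}{t-\xi}-\frac{dt}{t-\xi^{-1}}$. So it belongs to the ring $\cH_R$.
\end{proof}

\subsection{\textsc{Integral generators}}

Let $P=\Q\langle e_0,e_\eta:\eta\in X\rangle$. The algebra $\U$ acts on $P$ by \eqref{eq:act}, after setting $e_x=0$ for $x\notin\{0\}\cup X$. Let $P^0$ be the subalgebra freely generated by the $e_{\eta,k}$, and let $P^0_R$ be the $R$-algebra that they generate. Both are graded by the depth. By \eqref{eq:act}, $P^0$ is stable under $\U$. Define
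\[
\Phi:\U\to P^0,\qquad\Phi(u)=u\cdot1=\sum_w\langle u,\Ia(0;w;1)\rangle\,w .
\]
We shall use the following consequence of the formula for $e_{\eta,k}$. Here $\eta^{(1)},\dots,\eta^{(d)}$ are any elements of $X$, or more generally any linear combinations of letters.

\begin{itemize}
\item[$(*)$] Modulo words beginning with $e_0$, the product $e_{\eta^{(1)},k_1}\cdots e_{\eta^{(d)},k_d}$ equals $e_{\eta^{(1)}}e_0^{k_1-1}\cdots e_{\eta^{(d)}}e_0^{k_d-1}$ plus a $\Z$-linear combination of words with the same nonzero letters and a lexicographically larger sequence $(k_1',\dots,k_d')$.
\end{itemize}

Let $\U_R\subset\U$ be the graded dual lattice of $\cA_R$.

\begin{lemm}\label{le:int}
The map $\Phi$ is bijective and sends $\U_R$ onto $P^0_R$. The lattice $\U_R$ is a subring, stable under $\Gal(k_N/\Q)$. For each $f\in V_k$ there is an element $\sigma_f\in\fu_k\cap\U_R$ with symbol $f$.
\end{lemm}
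\begin{proof}
By Theorem \ref{th:A} (i), the $\Ia(0;w;1)$ with $w$ a word in $\{0\}\cup X$ not beginning with $0$ form an $R$-basis of $\cA_R$. Together with $(*)$, this proves the first assertion.

By Theorem \ref{th:A} (ii), the ring $\cA_R$ contains all the factors in \eqref{eq:cop}. So it is stable under the coproduct, and $\U_R$ is a ring. The Galois group permutes the $\Ia(0;w;1)$ with $w$ in $\{0\}\cup\mu_N$, and these span $\cA_R$.

By the shuffle product, $\Phi$ is a morphism of coalgebras, so it matches primitive elements. We may therefore take $\sigma_f=\Phi^{-1}\big(\sum_{\eta\in X}f(\eta)e_{\eta,k}\big)$.
\end{proof}

\section{\textsc{Galois descents}}\label{sec:4}

\subsection{\textsc{Motivic level filtration}}\label{sec:level}

Fix a descent $\fd=(K,\Gamma)$. The category $\MT_\fd$ consists of the mixed Tate motives over $K$ whose Kummer subquotients have their classes in $\Gamma$ \cite[\S1]{DG}. Its group $\mathrm{Ext}^1(\Q(0),\Q(k))$ is $\Gamma$ for $k=1$. For $k\ge2$ it is $K_{2k-1}(K)\otimes\Q$, which is the space of invariants of $\Gal(k_N/K)$ in $K_{2k-1}(k_N)\otimes\Q$. It has dimension $b_k$, and $\mathrm{Ext}^2$ vanishes. So the Lie algebra $\fu_\fd$ of this category is free, with $b_k$ generators in degree $k$.

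Base change gives a map $\fu\to\fu_\fd$. It is onto, because it is onto on abelianisations. Let $\fk$ be its kernel, and let $\fJ=\fk\U$, a two-sided ideal. The map is invariant under $\Gal(k_N/K)$, so
\begin{equation}\label{eq:delta}
(\delta-1)\fu\subset\fk\qquad\text{for }\delta\in\Gal(k_N/K).
\end{equation}

\begin{defi}
Let $u\in\U$ act on $\cH$ by $(u\otimes\mathrm{id})\circ\Delta$. The step $\cF_i\cH$ of the motivic level filtration is the subspace killed by $\fJ^{i+1}$, and $\cF_{-1}\cH=0$.
\end{defi}

In an alphabet dual to generators of $\fu$ adapted to $\fk$, the space $\cF_i\cH$ is spanned by the words with at most $i$ letters that do not come from $\MT_\fd$. This is the filtration of \cite[\S4.1]{Gl}. All powers of $\bt$ lie in $\cF_0\cH$, also when $K$ is real.

\subsection{\textsc{Results}}

Identify the $\F_p$-span of the letters $e_\eta$, $\eta\in X$, with the local ring
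\[
\Lambda=\F_p[y]/(y^m-1),\qquad e_{\eta_j}\longleftrightarrow y^j .
\]
Its maximal ideal is $\fn=(y-1)$, and the elements $\varepsilon_a=(y-1)^a$, $0\le a<m$, form a basis. The \emph{reduction} of $f\in V_k$ is $\bar f=\sum_jf(\eta_j)y^j\in\Lambda$. The theorems follow from the next two lemmas.

\begin{lemm}\label{le:gens}
There are elements $\sigma_{k,a}\in\fu_k$, for $k\ge1$ and $0\le a<m$, such that:
\begin{itemize}
\item[(a)] the symbol of $\sigma_{k,a}$ lies in $V_k$ and has reduction $\varepsilon_a$;
\item[(b)] $\kappa\,\sigma_{k,a}\in\U_R$;
\item[(c)] $\sigma_{k,a}\in\fk$ whenever $a\ge b_k$.
\end{itemize}
They generate $\fu$ freely, and $\fk$ is the ideal generated by those with $a\ge b_k$.
\end{lemm}

For sequences $\bk=(k_1,\dots,k_d)$ and $\ba=(a_1,\dots,a_d)$, put $\sigma_{\bk,\ba}=\sigma_{k_d,a_d}\cdots\sigma_{k_1,a_1}\in\U$. This monomial has depth $d$, and its level is the number of $r$ with $a_r\ge b_{k_r}$. By Lemma \ref{le:gens}, the monomials of level at least $i$ form a basis of $\fJ^i$.

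Let $x_{\bk,\bj}$ be the element \eqref{eq:B} with $s=0$. Monomials and elements $x_{\bk,\bj}$ are indexed by the same set, with the same weight, depth and level. In each weight, consider the square matrix
\[
\mathsf M(u,x)=\langle u,\ x\bmod\bt\rangle,\qquad u=\sigma_{\bk,\ba},\quad x=x_{\bk',\bj}.
\]

\begin{lemm}\label{le:matrix}
\begin{itemize}
\item[(a)] If $d(x)<d(u)$, then $\mathsf M(u,x)=0$. In general $\kappa^{\,d(x)-d(u)}\,\mathsf M(u,x)\in R$.
\item[(b)] For all $d$ and $i$, the block of $\mathsf M$ whose rows and columns have depth $d$ and level at least $i$ is invertible over $R$.
\end{itemize}
\end{lemm}

\subsection{\textsc{Proofs}}

\begin{proof}[Proof of Lemma \ref{le:gens}]
We have $\Gal(k_N/\Q)=C\times\{1,c\}$, where $c$ is complex conjugation and $C=\Gal(k_N/k_q)$ is cyclic of order $m$. The group $C$ acts simply transitively on $X$, by affine maps of the index $j$.

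Let $V_k^\fd\subset V_k$ consist of the symbols that vanish on the extensions coming from $\MT_\fd$. It is a saturated, Galois stable submodule of corank $b_k$. So its reduction is a $C$-stable subspace of $\Lambda$ of codimension $b_k$.

Now $\Lambda$ is free of rank one over $\F_p[C]\simeq\F_p[T]/(T^m)$. So it has exactly one stable subspace of each dimension. The ideals $\fn^b$ are stable, because an affine map of $j$ acts as a ring automorphism followed by multiplication by a unit. Therefore the reduction of $V_k^\fd$ is $\fn^{b_k}$.

For each $a$ we can thus choose $f\in V_k$ with $\bar f=\varepsilon_a$, taking $f\in V_k^\fd$ when $a\ge b_k$. We distinguish three cases.
\begin{itemize}
\item[$\cdot$] If $a<b_k$ or $k=1$, take $\sigma_{k,a}=\sigma_f$. In degree one an element is determined by its symbol, so (c) holds.
\item[$\cdot$] If $K$ is real and $k$ is even, then $c$ acts on $V_k$ by $-1$. Take $\sigma_{k,a}=\frac12(\sigma_f-c\,\sigma_f)$. It has symbol $f$, lies in $\fk$ by \eqref{eq:delta}, and satisfies (b) by Lemma \ref{le:int}.
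\item[$\cdot$] In the remaining case, $k\ge2$ and $a\ge b_k$. Let $G=\Gal(k_N/K)$ if $K$ is not real, and $G=\Gal(k_N/K)\cap C$ if $K$ is real. In the latter situation $k$ is odd and $c$ acts trivially on $V_k$. The group $G$ does not contain $c$. So it is cyclic, with a generator $\delta$, and it permutes the pairs $\{\eta,\eta^{-1}\}$ freely. Hence $V_k$ is a free $R[G]$-module, and $(\delta-1)V_k$ is saturated. This submodule spans the annihilator of the invariants, so it equals $V_k^\fd$. Write $f=(\delta-1)f'$ with $f'\in V_k$, and take $\sigma_{k,a}=(\delta-1)\sigma_{f'}$. It lies in $\fk\cap\U_R$ and has symbol $f$.
\end{itemize}
The symbols of the $\sigma_{k,a}$ form a basis of $\fu^{ab}$, so these elements generate $\fu$ freely. Those with $a<b_k$ generate $\fu_\fd$. By their number they generate it freely, which gives the description of $\fk$.
\end{proof}

Let $\sigma\in\fu_k$ have symbol $f\in V_k$. By \eqref{eq:act}, the part of its action on $P$ that raises the depth by exactly one is
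\begin{equation}\label{eq:partial}
\partial_f(W)=D_f(W)+W\sum_{\eta\in X}f(\eta)e_{\eta,k},\qquad D_f(e_0)=0,\qquad D_f(e_\eta)=\sum_{\eta'\in X}f(\eta'/\eta)\,[e_{\eta',k},e_\eta].
\end{equation}
This operator has coefficients in $R$. Its reduction modulo $p$ acts on the free $\F_p$-algebra on $e_0,\varepsilon_0,\dots,\varepsilon_{m-1}$. We filter this algebra by the \emph{valuation}: $e_0$ has valuation $0$, $\varepsilon_a$ has valuation $a$, and valuations add in a product.

\begin{lemm}\label{le:val}
If $f\in V_k$ and $\bar f\in\fn^a$, then $D_f$ modulo $p$ raises the valuation by at least $a+1$.
\end{lemm}
\begin{proof}
The ratios $\eta'/\eta$ lie in $\mu_m$. For $k\ge2$, \eqref{eq:small} gives $D_f\equiv0$.

Let $k=1$. Put $\rho=\xi^{-q}$, so that $\eta_j=\eta_0\rho^j$, and let $\tau(y)=\sum_jf(\rho^j)y^j\in\Lambda$. Identify the span of the products of two letters $e_\eta$ with $\Lambda\otimes\Lambda$, in variables $y_1,y_2$. There the valuation filtration is the filtration by powers of the ideal $(y_1-1,y_2-1)$. For $g(y)\in\Lambda$, formula \eqref{eq:partial} reads
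\[
D_f(g)=\big(\tau(y_1)-\tau(y_2)\big)\,g(y_1y_2).
\]
Since $y_1y_2-1$ lies in this ideal and $D_f$ is a derivation, it suffices to show that $\tau-\tau(1)\in\fn^{a+1}$. This is clear for $a=0$.

Let $a\ge1$. An element $x\neq1$ of $\mu_m$ has order $N/p^h$ with $q\le p^h<N$. By \eqref{eq:dist}, $f(x)$ is the sum of $f$ over the primitive roots $z$ with $z^{p^h}=x$. These roots lie in $X\sqcup X^{-1}$, the function $f$ is even, and $\eta_j^{p^h}=\rho^{\,p^h/q+jp^h}$. Therefore
\[
\tau=\sum_{q\le p^h<N}\big(\tau_h(y)+\tau_h(y^{-1})\big),\qquad\tau_h(y)=y^{p^h/q}\,\bar f(y^{p^h})=y^{p^h/q}\,\bar f(y)^{p^h}.
\]
So $\tau\in\fn^{pa}\subset\fn^{a+1}$, and in particular $\tau(1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:matrix}]
The entry $\mathsf M(u,x)$ is the coefficient in $\Phi(u)$ of the word that defines $x$.

(a) Write the action of $\sigma_{k,a}$ on $P^0$ as $\sum_{r\ge1}\sigma^{(r)}$, where $\sigma^{(r)}$ raises the depth by $r$. The operator $\sigma^{(1)}$ is given by \eqref{eq:partial} and preserves $P^0_R$. By Lemmas \ref{le:int} and \ref{le:gens} (b), so does $\kappa\sigma^{(r)}$ for every $r$. Hence every $\kappa^{r-1}\sigma^{(r)}$ preserves $P^0_R$. Expanding $\Phi(u)=u\cdot1$ gives both claims.

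(b) The block has entries in $R$, so we may reduce modulo $p$. Put $\varepsilon_{a,k}=(-\mathrm{ad}\,e_0)^{k-1}\varepsilon_a$. By \eqref{eq:partial}, Lemma \ref{le:val} and induction on $d$, the depth $d$ part of $\Phi(\sigma_{\bk,\ba})$ reduces to
\[
\varepsilon_{a_1,k_1}\cdots\varepsilon_{a_d,k_d}+\big(\text{terms of valuation}>a_1+\dots+a_d\big).
\]
Let $\widetilde{\mathsf M}$ be the matrix whose entry in row $(\bk,\ba)$ and column $(\bk',\ba')$ is the coefficient of $\varepsilon_{a'_1}e_0^{k'_1-1}\cdots\varepsilon_{a'_d}e_0^{k'_d-1}$ in this expression. Order the indices first by $\sum a_r$, and then lexicographically by $\bk$. By $(*)$, $\widetilde{\mathsf M}$ is triangular with $1$ on the diagonal. The same then holds for each of its principal submatrices, in particular for the one indexed by the levels $\ge i$.

The coefficient of $y^j$ in $\varepsilon_a$ is $0$ for $a<j$ and $1$ for $a=j$. So column $(\bk',\bj)$ of $\mathsf M$ is column $(\bk',\bj)$ of $\widetilde{\mathsf M}$ plus a combination of other columns $(\bk',\ba')$, with $a'_r\ge j_r$ for all $r$. Raising the $j_r$ cannot lower the level. Our block is therefore obtained from that principal submatrix by a unitriangular change of columns, and it is invertible.
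\end{proof}

Let $\cH^0$ be the span of the $x_{\bk,\bj}$. By \eqref{eq:cop} and shuffle regularisation it is a subcomodule of $\cH$. By Theorem \ref{th:A} (i), it maps isomorphically onto $\cA$, and $\cH=\cH^0\otimes\Q[\bt]$. The coaction is trivial on $\bt$. Hence, for any graded two-sided ideal $\mathfrak I$ of $\U$,
\begin{equation}\label{eq:ann}
\{h\in\cH:\ \mathfrak I\text{ kills }h\}=\{x\in\cH^0:\ \langle\mathfrak I,\ x\bmod\bt\rangle=0\}\otimes\Q[\bt].
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:A} (iii) and (iv)]
Use the descent with $K=k_N$ and $\Gamma$ the whole space, for which $\kappa=1$. By Lemma \ref{le:matrix} with $i=0$, the matrix $\mathsf M$ is block triangular for the depth, with diagonal blocks invertible over $R$. So the monomials form an $R$-basis of $\U_R$. Thus $\U_R$ is the free associative $R$-algebra on the primitive elements $\sigma_{k,a}$. Dualising gives (iv).

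Let $\mathfrak I$ be the ideal spanned by the monomials of depth $>e$. By \eqref{eq:act}, it kills $\cF^D_e\cH$. By \eqref{eq:ann} and the shape of $\mathsf M$, the subspace that it kills is spanned by the elements of $\cB$ of depth at most $e$. These belong to $\cF^D_e\cH$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By \eqref{eq:ann} we may work in $\cH^0$, in a fixed weight, and multiply by the $\bt^s/s!$ afterwards. An element of $\cH^0$ lies in $\cF_{i-1}\cH$ exactly when it is orthogonal to all monomials of level at least $i$. So the condition defining $cl_i(x)$ is the square system
\begin{equation}\label{eq:sys}
\sum_{y}\mathsf M(u,y)\,c_{x,y}=-\mathsf M(u,x),
\end{equation}
where $u$ and $y$ run over the indices of level at least $i$.

Put $\mathsf M'(u,y)=\kappa^{\,d(y)-d(u)}\mathsf M(u,y)$ and $c'_y=\kappa^{\,d(x)-d(y)}c_{x,y}$. Then \eqref{eq:sys} becomes
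\[
\sum_y\mathsf M'(u,y)\,c'_y=-\mathsf M'(u,x).
\]
By Lemma \ref{le:matrix}, this system has coefficients in $R$. It is block triangular for the depth, and its diagonal blocks are invertible over $R$. So it has a unique solution, and $c'_y\in R$. The equations with $d(u)>d(x)$ are homogeneous and involve only the $y$ with $d(y)>d(x)$. So these $c'_y$ vanish. This proves (ii).

The invertibility of the system also shows that $\cH_n$ is the direct sum of $\cF_{i-1}\cH_n$ and the span of $\cB_{n,\cdot,\ge i}$. In $\cH^{\ge i}$, an element $x\in\cB$ of level $<i$ equals $-cl_i(x)$, which has depth at most $d(x)$. With Theorem \ref{th:A} (iii), this gives the first claim of (i). The second follows from Theorem \ref{th:A} (i) and (iii), because $c_{x,y}\in R$ when $d(y)=d(x)$.

By the same direct sum, taking the coordinates of level $\le i$ is an isomorphism from $\cF_i\cH_n$ onto the span of $\cB_{n,\cdot,\le i}$. Its inverse is $x\mapsto x+cl_{i+1}(x)$. The elements with $x$ of level $i$ span the subspace on which the coordinates of level $<i$ vanish, and this subspace is a complement to $\cF_{i-1}\cH_n$. This proves (iii). If $\kappa=1$, the isomorphism and its inverse both preserve $R$-integrality, which proves (iv).
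\end{proof}

\subsection{\textsc{Specifications}}

\paragraph{The cases $N=3,4,8$.}
For $N=3,4$ we have $m=1$, and all $j_r$ are $0$. The level counts the $k_r$ equal to $1$ for the descent to $\mathcal O_{k_N}$, the even $k_r$ for the descent to $\Z[1/p]$, and both for the descent to $\Z$. These are the levels of \cite{Gl}. For $N=3$, Theorem \ref{th:B} shows that the coefficients of lower depth in all three descents are $3$-integral.

For $N=8$ our level is read on the letters $\eta_{j_r}$, whereas in \cite{Gl} it is read on the $\epsilon_r$. The fields $\Q(\sqrt2)$ and $\Q(\sqrt{-2})$ give further descents.

\paragraph{The case $N=9$.}
Take $K=\Q(\cos\frac{2\pi}9)$, and let $\Gamma$ be spanned by the units. Then $b_1=2$, $b_k=3$ for odd $k\ge3$, and $b_k=0$ for even $k$. A basis of the effective periods of $\MT(\mathcal O_K)$ is given by the $x+cl_1(x)$, where all the $k_r$ in $x$ are odd and $j_r\ne2$ whenever $k_r=1$. All the coefficients lie in $\Z_{(3)}$.

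\paragraph{Descents in closed form.}
Let $N'$ satisfy $q\mid N'\mid N$ and $N/N'\le q$, and put $m'=N'/q$. Take $K=k_{N'}$, with $\Gamma$ the whole space. Then $b_k=m'$ for all $k$.

\begin{prop}\label{pr:closed}
For this descent, let $x\in\cB$ have level $i$. Then $x+cl_{i+1}(x)$ is obtained from $x$ by summing each index $j_r<m'$ over all $j\equiv j_r\bmod m'$, leaving the other indices unchanged.
\end{prop}
\begin{proof}
The map $t\mapsto t^{N/N'}$ induces a $\U$-equivariant algebra map from $P$ to the corresponding algebra for $N'$. Its kernel $\mathfrak K$ is the ideal generated by the differences $e_{\eta_j}-e_{\eta_{j'}}$ with $j\equiv j'\bmod m'$. By \eqref{eq:act}, every $D_\sigma$ preserves $\mathfrak K$. So $\fu$ preserves each power of $\mathfrak K$.

Let $\sigma\in\fk$. It acts trivially on the target, so the image of $\phi_\sigma$ in $P$ lies in $\mathfrak K$. The coefficients of $D_\sigma$ on $P$ are values of $\sigma$ on iterated integrals with letters in $\{0\}\cup\mu_m$. Since $m\mid N'$, these values vanish. So $\sigma$ acts on $P$ as right multiplication by an element of $\mathfrak K$. It follows that $\Phi(\fJ^{i+1})\subset\mathfrak K^{i+1}$.

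View the sum in the statement as a linear form on $P$. At all positions except $i$ of them, it kills the differences that generate $\mathfrak K$. So it vanishes on $\mathfrak K^{i+1}$, and the sum lies in $\cF_i\cH$. It equals $x$ plus elements of $\cB$ of level greater than $i$. We conclude by the uniqueness in Theorem \ref{th:B} (ii).
\end{proof}

\appendix
\section{Examples in small depth}

\subsection{Denominators prime to $p$}
For odd $k\ge3$, the relations \eqref{eq:dist} give
\[
\Ia(0;1,0^{k-1};1)=\frac{2N^{k-1}}{1-p^{k-1}}\sum_{\eta\in X}\Ia(0;\eta,0^{k-1};1).
\]
An odd prime $\ell\ne p$ divides the denominator for $k=\ell$. When $p=3$, the prime $2$ divides it for $k=3$. So Theorem \ref{th:A} (i) fails over every proper subring of $R$.

\subsection{The factor $\kappa$}
Let $N=2^a\ge8$, let $K$ be the maximal real subfield of $k_N$, and let $\Gamma$ be the whole space. Then $b_1=m$ and $b_2=0$. For $\eta\in X$ we also have $-\eta\in X$, and $x=\Imot(0;\eta,-\eta;1)$ has level $0$. We claim that
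\[
cl_1(x)=\tfrac12\,\Imot(0;-\eta,0;1)-\tfrac12\,\Imot(0;\eta,0;1).
\]
The correction is a combination of elements of weight $2$ and depth $1$, on which $c$ acts by $-1$ in $\cA$. The image of $x+cl_1(x)$ in $\cA$ is fixed by $c$. So $2\,cl_1(x)=c(x)-x$ in $\cA$.

Write $\omega_z=dt/(t-z)$. The substitution $t\mapsto1/t$ turns $c(x)$ into the integral of $(\omega_\eta-\omega_0)(\omega_{-\eta}-\omega_0)$ from $\infty$ to $1$. Split the path at $0$. The integrals of weight one from $\infty$ to $0$ are logarithms of roots of unity, and vanish in $\cA$. The integral of weight two from $\infty$ to $0$ is then primitive. After rescaling $t$ by $\eta$ it comes from $\Q$, so it vanishes because $K_3(\Q)\otimes\Q=0$. What remains is the integral from $0$ to $1$:
\[
c(x)=x-\Ia(0;\eta,0;1)+\Ia(0;-\eta,0;1).
\]
This proves the claim.

\subsection{Powers of a prime $p\ge5$}
In this subsection only, $N$ is a power of a prime $p\ge5$, and $\varphi=\varphi(N)$. We recall why the MMZV do not span in weight two. The obstruction is Goncharov's \cite{Go1}; see also \cite{Hi1}.

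The cobracket maps $\cA_2$ onto $\Lambda^2\cA_1$, and $\dim\cA_1=\varphi/2$. Put $u(z)=\Ia(0;z;1)$. By \eqref{eq:cop}, the cobrackets of the MMZV of weight two span the same space as the elements
\[
u(z_1)\wedge u(z_2)+u(z_2)\wedge u(z_3)+u(z_3)\wedge u(z_1),\qquad z_i\in\mu_N,\quad z_1z_2z_3=1 .
\]
By the distribution relations it is enough to take the $N^2(1-p^{-2})$ triples that generate $\mu_N$. Of these, $6\varphi$ have an entry equal to $1$ or two equal entries, and give zero. The others fall into orbits of $12$ under permutation and inversion, and each orbit gives one element up to sign. So the codimension of the span is at least
\[
\binom{\varphi/2}{2}-\frac{N^2(1-p^{-2})-6\varphi}{12}=\frac{\varphi}{4}+\frac{\varphi N(p-5)}{24p}>0 .
\]

\end{document}
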